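# Short proofs of Huang's 6-cycle theorems and of the $K(\pi,1)$-conjecture for Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang filled certain 6-cycles in spherical Deligne complexes and deduced the $K(\pi,1)$-conjecture for several families of Artin groups. We give short proofs of both groups of results. The 6-cycles are filled by taking joins in the Garside lattice, which also works in type $H_4$. The conjecture is proved for every Artin group by simplifying the recent argument of OpenAI: its two algebraic estimates are replaced by the convexity of a support function on apartments.

## 1. Introduction

### 1.1. Background and motivation

Let $(m_{st})$ be a Coxeter matrix on a finite set $S$, with Coxeter group $W_S$ and Artin group $A_S$. For $T\subset S$, let $W_T$ and $A_T$ be the subgroups generated by $T$, and write $\hat s=S\setminus\{s\}$. We call $T$ *spherical* if $W_T$ is finite, and *connected* if it spans a connected part of the Coxeter diagram.

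The *Artin complex* $\Delta_S$ has a vertex of *type* $s$ for each coset $gA_{\hat s}$. Vertices span a simplex when the cosets have a common element. For spherical $S$ this is the *spherical Deligne complex*.

The $K(\pi,1)$-conjecture says that the complexified reflection arrangement complement of $W_S$ is aspherical. Classical cases are due to Deligne [De] and Charney–Davis [CD], and the affine case to Paolini–Salvetti [PS]. Huang [H1, H2] obtained many more by studying short cycles in spherical Deligne complexes, an approach continued in [HP, HH]. In 2026 OpenAI [OAI] proved the conjecture in general.

### 1.2. Filling 6-cycles

A *center* of a cycle is a vertex adjacent to all its vertices. A *quasi-center* of an induced 6-cycle is a vertex adjacent to three of its vertices that are pairwise non-adjacent.

**Theorem 1.1** (= Corollary 3.5 + Theorem 4.1). *Let $S$ have type $A_n$ or $B_n$ with $n\ge3$, or $F_4$, $H_3$ or $H_4$, and let $s,t\in S$ not commute. Every embedded 6-cycle of $\Delta_S$ whose types alternate between $s$ and $t$ has a center.*

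**Theorem 1.2** (= Corollary 3.4). *In types $B_n$, $H_3$ and $H_4$, every embedded induced 6-cycle of $\Delta_S$ has a quasi-center. In type $F_4$, this holds for the cycles whose types avoid a given terminal node.*

These statements contain the 6-cycle theorems of [H2], where type $H_4$ was left open. The flagness result behind type $B_n$ is due to Haettel [Ha].

### 1.3. The $K(\pi,1)$-conjecture

**Theorem 1.3** (= Theorem 7.3). *Every Artin group $A_S$ satisfies the $K(\pi,1)$-conjecture.*

This is the theorem of [OAI]. It contains all the asphericity theorems of [H2]. Those cover the finite covolume reflection groups of $\mathbb H^3$ other than $[3,5,3]$, the quasi-Lannér groups up to dimension 4, and the complete bipartite diagrams with arbitrary labels.

### 1.4. The method and earlier proofs

For 6-cycles we unfold the diagram to a simply laced one, as Haettel did for $B_n$ and Huang for $F_4$. They return to the original group by means of a diagram involution. No such involution exists for $H_3$, and [H2] treats that type with two auxiliary arrangements, CAT(0) disk diagrams and eight cases. We return by taking a join, which works in all these types. Type $A_n$ is then reduced directly to $B_n$. The injective metrics constructed in [H2] are not needed, and we do not reprove their existence.

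For Theorem 1.3 the following ideas come from [OAI]:

- act on complexes over a framed diagram, and use weighted dimensions in an extreme degree as heights;
- compare these heights with their harmonic extension, using dimensions of submodules;
- prove that sublevel sets in links are empty or contractible.

That paper builds in turn on [BT, HL]. Its proof rests on a two-point inequality, together with a detector of parabolic cosets, and on an obstruction to isolated harmonic layers. These feed a lexicographic filtration with a special rule for ties. We use none of these tools. There are three changes.

1. In spherical type, the height on each apartment is the support function of a polytope of Baumann–Kamnitzer–Tingley [BKT]. Sublevel sets are therefore convex in each apartment, and we glue the apartments as Deligne did. This replaces the two-point inequality and the detector.
2. In non-spherical type, we raise a threshold along a Perron–Frobenius vector and add tied vertices together. Components never merge, so connectedness of $\Delta_S$ finishes the proof. No obstruction to isolated layers is needed.
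3. We use the known reflection functors of an ordinary preprojective algebra, in place of bimodules over a zigzag algebra built from fusion categories.

No result of [H1], [H2] or [OAI] is used in the proofs.

### 1.5. Structure of the article

Section 2 collects standard facts. Sections 3 and 4 treat 6-cycles. Sections 5 to 7 prove Theorem 1.3 and can be read directly after Section 2.

## 2. Artin complexes and Garside lattices

### 2.1. Links

By [Le], $A_T$ is the Artin group on $T$, and $A_T\cap A_{T'}=A_{T\cap T'}$. Thus the simplices of $\Delta_S$ are the cosets $gA_J$ with $J\subsetneq S$, ordered by reverse inclusion. The *chambers* are the elements of $A_S$.

For a coset $R=gA_T$, the cosets $kA_J\subsetneq R$ form a complex $\Delta_R\cong\Delta_T$, whose vertices have types in $T$. The link of a simplex $\tau$ of $\Delta_R$ is $\Delta_\tau$. The complex $\Delta_R$ is connected if $|T|\geq2$. It is the join of the complexes $\Delta_{gA_{T_i}}$, where the $T_i$ are the components of $T$.

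**Theorem 2.1** ([De]; [GP, Theorem 3.1]). *The $K(\pi,1)$-conjecture holds for $A_S$ if $S$ is spherical. It also holds if $\Delta_S$ is contractible and it holds for every $A_{\hat s}$.*

### 2.2. The prefix order

Let $T$ be spherical, with positive monoid $A_T^+\subset A_T$. Write $g\le h$ if $g^{-1}h\in A_T^+$. Let $\tilde w$ be the positive lift of $w\in W_T$, and let $\delta_J$ be the lift of the longest element of $W_J$. We use the following standard facts [BS, De].

- Each coset of $A_T$ is a lattice. In it, each coset of $A_J$ with $J\subset T$ is a sublattice and is *convex*: it contains every element lying between two of its elements.
- The lifts $\tilde w$ form the interval $[1,\delta_T]$, and right multiplication by $\delta_T$ is an automorphism of the lattice.
- Any element of $A_J$ lies above $\delta_J^{-N}$ for large $N$.
- For $s\neq t$ we have $ks^{-1}\wedge kt^{-1}=k\delta_{\{s,t\}}^{-1}$.

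**Lemma 2.2.** *In spherical type, finitely many pairwise intersecting cosets $C_i$ of standard parabolic subgroups have a common element.*

*Proof.* Choose $c_{ij}=c_{ji}\in C_i\cap C_j$. For every $i$, the element $\bigvee_l\bigwedge_j c_{lj}$ lies between $\bigwedge_jc_{ij}$ and $\bigvee_jc_{ij}$, hence in $C_i$. ∎

## 3. Flagness in types $B_n$, $F_4$, $H_3$ and $H_4$

In this section $S$ is connected and spherical, so its diagram is a tree. We write $A=A_S$. Two vertices of $\Delta_S$ *meet* if they intersect as cosets, that is, if they are equal or adjacent.

### 3.1. Subwords and 4-cycles

Let $\gamma(s,t)$ be the word that reads the path from $s$ to $t$ in the diagram. A word *contains* $\gamma(s,t)$ if it has it as a subsequence, and *omits* it otherwise.

**Lemma 3.1.** *Whether a positive word contains $\gamma(s,t)$ depends only on the element $g$ that it represents. The element $g$ omits $\gamma(s,t)$ if and only if $g\in A^+_{\hat s}A^+_{\hat t}$.*

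*Proof.* An occurrence of $\gamma(s,t)$ uses at most two letters of the block changed by a braid move. If it uses two, they are adjacent in the diagram. The block then has length at least 3 and contains them in both orders, before and after the move. This proves the first claim.

A word without $s$ followed by a word without $t$ omits $\gamma(s,t)$. Conversely, take a word omitting $\gamma(s,t)$. Reading from the left, mark a letter if it is $s$ or if it fails to commute with an earlier marked letter. No $t$ is marked, since every walk from $s$ to $t$ in a tree contains $\gamma(s,t)$. Now commute the unmarked letters to the left of the marked ones. ∎

The next lemma is a form of Huang's theorem on 4-cycles [H1]. We include a short proof.

**Lemma 3.2.** *Let $r_1,\dots,r_l$ be a path in the diagram. Let $P_i$ and $Q_j$ be two finite nonempty families of vertices, of types $r_{k_i}$ and $r_{l_j}$. Suppose that $k_i\le l_j$ and $P_i$ meets $Q_j$ for all $i,j$. Then some vertex of type $r_\rho$, with $\max k_i\le\rho\le\min l_j$, meets all the $P_i$ and $Q_j$.*

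*Proof.* Choose $c_{ij}\in P_i\cap Q_j$ and put
$$a_i=\bigwedge_j c_{ij}\in P_i,\qquad b_j=\bigvee_i c_{ij}\in Q_j,\qquad c=\bigvee_i a_i .$$
Then $u_i=a_i^{-1}c$ and $v_j=c^{-1}b_j$ are positive. By Lemma 3.1, the product $u_iv_j=(a_i^{-1}c_{ij})(c_{ij}^{-1}b_j)$ omits $r_{k_i}\cdots r_{l_j}$.

Let $\rho_i\geq k_i$ be the least index such that $u_i$ omits $r_{k_i}\cdots r_{\rho_i}$, and let $\rho=\max\rho_i$. Then $\rho\le\min l_j$, and every $u_i$ omits $r_{k_i}\cdots r_\rho$. Some $u_i$ contains the possibly empty word $r_{k_i}\cdots r_{\rho-1}$, so every $v_j$ omits $r_\rho\cdots r_{l_j}$. By Lemma 3.1, $cA_{\hat r_\rho}$ meets all the $P_i$ and $Q_j$. ∎

### 3.2. Upper bounds

For a linear diagram $s_1,s_2,\dots$, write $P\preceq Q$ if the vertices $P,Q$ meet and have types $s_k,s_l$ with $k\le l$. This is a partial order, by the join decomposition of links.

In types $B_n$ and $H_n$, number the diagram so that the label 4 or 5 lies between $s_{n-1}$ and $s_n$. In type $F_4$, number it from either end and put $n=3$.

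**Theorem 3.3.** *Let $S$ have type $B_n$, $F_4$, $H_3$ or $H_4$. In the poset of vertices of types $s_1,\dots,s_n$, finitely many vertices $P_i$ that pairwise have an upper bound have a common upper bound.*

*Proof.* Let $\tilde A$ be the Artin group of type $A_{2n-1}$, $E_6$, $D_6$ or $E_8$, respectively. Its diagram contains a path
$$1',\ 2',\ \dots,\ (n-1)',\ n^\circ,\ (n-1)'',\ \dots,\ 2'',\ 1''.$$
There is one more node $e$ in the exceptional types. It is attached to $n^\circ$ for $F_4$, and to $(n-1)''$ for $H_n$.

Define $\phi:A\to\tilde A$ by $\phi(s_k)=k'k''$ for $k<n$, and as follows on the other generators:

- $\phi(s_n)=n^\circ$ for $B_n$ and $F_4$, and $\phi(s_4)=e$ for $F_4$;
- $\phi(s_n)=n^\circ e$ for $H_n$.

These are Crisp's LCM-homomorphisms, and they preserve joins [Cr, Go]. In particular $\phi(\delta_J)=\delta_{\tilde J}$, where $\tilde J$ is the set of nodes occurring in $\phi(J)$.

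Any upper bound can be raised to one of type $s_n$. If some $P_i$ has type $s_n$, it is a common upper bound. So assume $P_i=g_iA_{\hat s_{k_i}}$ with $k_i<n$. Let $P_i'$ and $P_i''$ be the vertices of types $k_i'$ and $k_i''$ of the chamber $\phi(g_i)$. Each of them contains $\phi(P_i)$.

*Step 1: $P_i'$ meets $P_j''$ for all $i,j$.* Since $P_i$ and $P_j$ meet a common vertex of type $s_n$, there are $g\in P_i$ and $u\in A_{\hat s_n}$ with $gu\in P_j$. We may assume $u\in\langle s_1,\dots,s_{n-1}\rangle$, since in type $F_4$ the powers of $s_4$ can be absorbed into $P_j$. Then $\phi(u)=u''u'$, where $u'$ involves only singly primed generators and $u''$ only doubly primed ones. Thus $\phi(g)u''\in P_i'\cap P_j''$.

By Lemma 3.2, some vertex $Z$ meets all the $P_i'$ and $P_i''$, and its type $\rho$ lies on the path from $k_i'$ to $k_i''$ for every $i$.

*Step 2: return to $A$.* By Lemma 2.2, choose $c_i\in Z\cap P_i'\cap P_i''$. Let $X_i$ be the set of nodes other than $k_i'$ and $k_i''$, so that $P_i'\cap P_i''=\phi(g_i)\tilde A_{X_i}$. For large $N$, the element $a_i=g_i\delta_{\hat s_{k_i}}^{-N}\in P_i$ satisfies
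$$\phi(a_i)=\phi(g_i)\delta_{X_i}^{-N}\le c_i.$$
Put $a=\bigvee a_i$ and $c=\bigvee c_i\in Z$. Then $\phi(a)\le c$, so $\phi(a_i^{-1}a)$ is a prefix of
$$\big(\phi(a_i)^{-1}c_i\big)\big(c_i^{-1}c\big)\in\tilde A^+_{X_i}\tilde A^+_{\hat\rho}.$$
Hence it omits both $\gamma(k_i',\rho)$ and $\gamma(k_i'',\rho)$.

Suppose $a_i^{-1}a$ contained $s_{k_i}\cdots s_n$. Its image would contain both $\gamma(k_i',n^\circ)$ and $\gamma(k_i'',n^\circ)$. One of these two paths passes through $\rho$, a contradiction. By Lemma 3.1, $aA_{\hat s_n}$ meets every $P_i$. ∎

**Corollary 3.4.** *Theorem 1.2 holds.*

*Proof.* An induced 6-cycle has no three consecutive vertices forming a chain. So it has three local minima, which are pairwise non-adjacent and pairwise have an upper bound. Their common upper bound is a quasi-center. ∎

**Corollary 3.5.** *Theorem 1.1 holds in types $B_n$, $F_4$, $H_3$ and $H_4$.*

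*Proof.* Let the cycle have vertices $P_1,P_2,P_3$ of type $s_k$, and $Q_{ij}$ of type $s_{k+1}$ between $P_i$ and $P_j$. Reversing the diagram of $F_4$ if necessary, assume $k+1\le n$. By Theorem 3.3, the $P_i$ have an upper bound $Z$ of type $s_n$.

Apply Lemma 3.2 to $\{P_i,P_j\}$ and $\{Q_{ij},Z\}$. The resulting vertex cannot have type $s_k$, because $P_i\ne P_j$. So it is $Q_{ij}$, and $Q_{ij}\preceq Z$. As the $Q_{ij}$ are distinct, $Z$ is none of them, so $Z$ is a center. ∎

## 4. Alternating 6-cycles in type $A_n$

The comparison with type $B_n$ used below also appears in [H2], where it is derived from [Al] and applied to links in Falk complexes. We apply it to the cycle itself.

**Theorem 4.1.** *Theorem 1.1 holds in type $A_n$, $n\geq3$.*

*Proof.* Here $A$ is the braid group on $n+1$ strands. Label the vertex $gA_{\hat s_k}$ by the set $\bar g(\{1,\dots,k\})$, where $\bar g$ is the permutation of $g$. Let the labels on the cycle be $I_1,I_2,I_3$, of size $k$, and $J_{ij}\supset I_i\cup I_j$, of size $k+1$.

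We claim that some point lies in all the labels or in none. Suppose $I_1\cap I_2\cap I_3=\emptyset$, and note that $J_{ij}=I_i\cup I_j$ whenever $I_i\neq I_j$.

- If two of the $I_i$ coincide, the third is disjoint from them, so $k=1$.
- If they are distinct, $I_1\cap I_2$ and $I_1\cap I_3$ are disjoint subsets of $I_1$ of size $k-1$, so $k\le2$. The $I_i$ are then three singletons, or the three pairs in a 3-element set.

In both cases the labels cover at most three points. Since $n+1\ge4$, the claim follows.

Reversing the diagram replaces labels by their complements, up to renumbering. So after a reversal and a translation, we may assume that $n+1$ lies in no label.

The subgroup $B=\{g:\bar g(n+1)=n+1\}$ is the Artin group of type $B_n$ on $s_1,\dots,s_{n-1},s_n^2$ [Al, Cr]. The same fact for fewer strands shows that $B\cap A_{\hat s_j}$ is the corresponding standard parabolic subgroup of $B$. Hence the Artin complex of $B$ embeds in $\Delta_S$, preserving types.

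If a chamber $g$ contains an edge of the cycle, then $j=\bar g^{-1}(n+1)\ge k+2$. So the chamber $gs_js_{j+1}\cdots s_n\in B$ contains the same edge. Thus the cycle lies in the Artin complex of $B$, and Corollary 3.5 gives a center. ∎

**Remark 4.2.** In Theorem 1.1 the center can be given type $s_{k-1}$ or type $s_{k+2}$, as we choose, provided that node exists. This is the weak flagness of [H2]. Indeed, if the center has another type, pass to the join factor of its link that contains the cycle, and induct on the rank.

## 5. Heights from a preprojective algebra

From now on $S$ is arbitrary and nonempty.

### 5.1. The unfolded graph

Let $L=\prod_e\{1,\dots,m_e-1\}$, where $e$ runs over the edges of the diagram with finite label. For $\lambda\in L$ put $d(\lambda)=\prod_e\sin(\pi\lambda_e/m_e)>0$.

Define a graph $\Gamma$ with vertex set $(S\times L)\sqcup\{*\}$. We say that $(s,\lambda)$ lies *over* $s$. The edges are as follows.

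- If $e=\{s,t\}$ is an edge with finite label, join $(s,\lambda)$ to $(t,\lambda')$ when $\lambda'_e=\lambda_e\pm1$ and the other coordinates agree.
- If $m_{st}=\infty$, join $(s,\lambda)$ to $(t,\lambda)$ by two edges.
- Join $*$ to every other vertex by two edges.

Thus $\Gamma$ is connected, has no loops, and is not Dynkin. Let $\Pi$ be its completed preprojective algebra over $\mathbb C$. By a *module* we mean a finite-dimensional $\Pi$-module.

A module $M$ consists of spaces $M_i$ and maps
$$M_i\xrightarrow{\ \mathrm{out}\ }\tilde M_i\xrightarrow{\ \mathrm{in}\ }M_i,\qquad \mathrm{in}\circ\mathrm{out}=0,$$
where $\tilde M_i$ is the sum of the $M_j$ over the edges from $i$ to $j$. Its composition factors are one-dimensional. Put
$$x_s(M)=\sum_\lambda d(\lambda)\dim M_{(s,\lambda)},\qquad x_*(M)=\dim M_*.$$
Let $c_{st}=2\cos(\pi/m_{st})$ for $s\ne t$, let $c_{ss}=0$, and let $c_{s*}=2\sum_\lambda d(\lambda)$. The addition formula for the sine gives
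$$\sum_\lambda d(\lambda)\dim\tilde M_{(s,\lambda)}=\sum_{t\in S\cup\{*\}}c_{st}x_t(M).\tag{5.1}$$

### 5.2. Reflection functors

The module $\Sigma_iM$ is obtained from $M$ by replacing $M_i$ with $\ker(\mathrm{in})$. Its outgoing map at $i$ is the inclusion, and its incoming map is $\mathrm{out}\circ\mathrm{in}$. Let $I_i=\Pi(1-e_i)\Pi$, and let $\mathcal D$ be the derived category of complexes over $\Pi$ with finite-dimensional total cohomology.

**Theorem 5.1** ([BIRS]; see also [BK] and [BKT, §5]). *The functors $F_i=\operatorname{RHom}_\Pi(I_i,-)$ are autoequivalences of $\mathcal D$ satisfying the braid relations of $\Gamma$. Their composite along a reduced word in the Coxeter group of $\Gamma$ is $\operatorname{RHom}_\Pi(I,-)$ for an ideal $I$ of projective dimension at most one. For a module $M$, we have $H^0F_iM=\Sigma_iM$, and $H^1F_iM$ is $\operatorname{coker}(\mathrm{in})$ placed at $i$.*

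For $s\in S$, let $F_s$ and $\Sigma_s$ be the composites of the commuting functors at the vertices over $s$.

If $m_{st}=m<\infty$, the part of $\Gamma$ over $\{s,t\}$ is a disjoint union of paths with $m-1$ vertices, lying alternately over $s$ and $t$. Both alternating words of length $m$ in $s,t$ then give reduced words for the longest element of its Coxeter group. So the $F_s$ satisfy the Artin relations.

We can therefore define $E_g\in\mathcal D$ for all $g\in A_S$, up to isomorphism, by
$$E_1=\text{the simple module at }*,\qquad E_{gs}=F_sE_g.$$
Write $M^q(g)=H^q(E_g)$ and $x_t^q(g)=x_t(M^q(g))$.

Let $a$ be a generator $s$ or an element $\delta_{\{s,t\}}$. Let $F_a$ be the corresponding composite, and put $F_a^j=H^jF_a$. On modules $F_a^j$ vanishes for $j\neq0,1$, so there are exact sequences
$$0\to F_a^1M^{q-1}(g)\to M^q(ga)\to F_a^0M^q(g)\to0.\tag{5.2}$$
In particular, passing from $g$ to $gs$ changes only the spaces over $s$. Hence $x_t^q$ is constant on each coset $gA_T$ with $t\notin T$.

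### 5.3. Levels

Let $R=gA_T$. Let $\partial T$ be the set of $t\in(S\cup\{*\})\setminus T$ with $c_{st}>0$ for some $s\in T$.

**Definition 5.2.** A *level* of $R$ is a pair $(p,z)\in\mathbb Z\times\mathbb R_{\ge0}^T$ such that $x^q_t(R)=0$ for all $t\in\partial T$ and $q<p$, and
$$2z_s\le\sum_{t\in T}c_{st}z_t+\sum_{t\in\partial T}c_{st}x_t^p(R)\qquad(s\in T).\tag{5.3}$$
The level is *harmonic* if all these inequalities are equalities.

A vertex $v\in\Delta_R$ of type $s$ is *capped* if $x_s^q(v)=0$ for all $q<p$. Its *height* $\xi(v)$ is $x_s^p(v)$ if it is capped, and $\infty$ otherwise. Let $K^<$, $K^=$ and $K^\le$ be the full subcomplexes of $\Delta_R$ spanned by the vertices with $\xi(v)<z_s$, $\xi(v)=z_s$ and $\xi(v)\le z_s$, respectively.

Heights take only finitely many values in any bounded interval.

For a simplex $\tau$ of $K^=$, put $K^<(\tau)=K^<\cap\operatorname{lk}(\tau)$. The pair $(p,z)$ restricts to a level of the coset $\tau$, because the new boundary values are the old values of $z$. The strict sublevel complex of this restricted level is $K^<(\tau)$.

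## 6. Sublevel complexes in spherical type

Let $T$ be spherical. Let $V$ be the Euclidean space with basis $(\alpha_s)_{s\in T}$, where $(\alpha_s,\alpha_s)=2$ and $(\alpha_s,\alpha_t)=-c_{st}$ for $s\ne t$. Let $(\omega_s)$ be the dual basis. The group $W_T$ acts on $V$ by reflections.

### 6.1. The support function of a module

Let $M$ be a module, and let $y\in\mathbb R^T$ be the unique solution of
$$2y_s=\sum_{t\in T}c_{st}y_t+\sum_{t\in\partial T}c_{st}x_t(M)\qquad(s\in T).$$
Call a submodule $N\subset M$ *admissible* if $M/N$ is supported over $T$. Put
$$\mu(N)=\sum_{s\in T}(x_s(N)-y_s)\alpha_s,\qquad h_M(\theta)=\max_{N\text{ admissible}}(\theta,\mu(N)).$$
The function $h_M$ is convex and positively homogeneous on $V$. For a reduced word $w=t_1\cdots t_k$, write $\Sigma_w=\Sigma_{t_k}\cdots\Sigma_{t_1}$. The following is a weighted version of a property of Harder–Narasimhan polytopes [BK, BKT].

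**Lemma 6.1.**

1. *If $t\in T$ and $(\theta,\alpha_t)\le0$, then $h_M(\theta)=h_{\Sigma_tM}(t\theta)$.*
2. *The function $h_M$ is linear on each Weyl chamber, and $h_M(w\omega_s)=x_s(\Sigma_wM)-y_s$.*
3. *If $M$ is supported over $T$ and $w_0$ is the longest element of $W_T$, then $\Sigma_{w_0}M=0$.*
4. *If $M=\Sigma_tM_0$ for some module $M_0$, and $(\theta,\alpha_t)\le0$, then $h_M(t\theta)\le h_M(\theta)$.*

*Proof.* (1) Fix subspaces $N_j\subset M_j$ for all $j$ not over $t$, with $N_j=M_j$ for $j$ not over $T$. They determine subspaces $\tilde N_i\subset\tilde M_i$ for $i$ over $t$. They extend to a submodule of $M$ exactly when they are stable under the arrows among them and each $\tilde N_i$ is stable under $\mathrm{out}\circ\mathrm{in}$. The condition for extending to a submodule of $\Sigma_tM$ is the same.

When it holds, the smallest extension $N\subset M$ has $N_i=\mathrm{in}(\tilde N_i)$. The largest extension $N'\subset\Sigma_tM$ has $N_i'=\tilde N_i\cap\ker(\mathrm{in})$. Thus $\dim N_i+\dim N'_i=\dim\tilde N_i$. By (5.1) and the definition of $y$, this gives $\mu(N')=t\mu(N)$. Since $(\theta,\alpha_t)\le0\le(t\theta,\alpha_t)$, the two maxima can be taken over such $N$ and $N'$ respectively. Hence they agree.

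(2) Let $\theta$ be a nonnegative combination of the $\omega_s$. Applying (1) along the reduced word gives $h_M(w\theta)=h_{\Sigma_wM}(\theta)$. The last maximum is attained at the whole module, so it equals $(\theta,\mu(\Sigma_wM))$.

(3) Here $y=0$, and $w_0\omega_s$ pairs nonpositively with every simple root. So $x_s(\Sigma_{w_0}M)=0$ for all $s\in T$, by (2).

(4) The maps $\mathrm{out}$ of $M$ over $t$ are injective. They embed $M$ in $\Sigma_tM$ as an admissible submodule. Hence $h_M(t\theta)\le h_{\Sigma_tM}(t\theta)=h_M(\theta)$. ∎

### 6.2. Capped chambers

For the rest of this section, fix a coset $R$ of $A_T$ and a harmonic level $(p,y)$. Let $U\subset R$ be the set of chambers all of whose vertices are capped. Write $M(g)=M^p(g)$.

**Lemma 6.2.**

1. *If $g\in U$ and $s\in T$, then $gs\in U$ and $M(gs)=\Sigma_sM(g)$.*
2. *Every simplex with capped vertices is a face of a chamber in $U$.*
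3. *The set $U$ is closed under meets.*

*Proof.* For $g\in R$ and $q<p$, the module $M^q(g)$ vanishes over $\partial T$. It is therefore the direct sum of a module $N^q(g)$ supported over $T$ and a module supported away from $T\cup\partial T$. The functors $F_s$ with $s\in T$ fix the second summand. So in (5.2) we may replace $M^q$ by $N^q$ in all degrees below $p$. Moreover, $g\in U$ exactly when all the $N^q(g)$ vanish. This gives (1).

(2) Let the simplex be $gA_J$. All the $N^q(g)$ are supported over $J$. If $q$ is the least degree with $N^q(g)\neq0$, then (5.2) and Lemma 6.1(3), applied to $J$, give $N^{q'}(g\delta_J)=0$ for all $q'\le q$. Repeat until the chamber lies in $U$.

(3) First suppose that $ks^{-1},kt^{-1}\in U$ with $s\ne t$. Put $a=\delta_{\{s,t\}}$ and $g=ka^{-1}$. By (1), $k\in U$, and the maps $\mathrm{out}$ of $M(k)$ over $s$ and $t$ are injective. So $M(k)$ has no nonzero submodule supported over $\{s,t\}$.

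For $q<p$, the module $N=N^q(g)$ is supported over $\{s,t\}$. Thus $F_a^0N=0$ by Lemma 6.1(3). The module $F_a^1N$ is also supported over $\{s,t\}$. By (5.2), it embeds in $N^{q+1}(k)=0$ if $q+1<p$, and in $M(k)$ if $q+1=p$. So $F_aN=0$, and $N=0$ because $F_a$ is an equivalence. Hence $ks^{-1}\wedge kt^{-1}=g\in U$.

Now let $g,g'\in U$ be arbitrary, with a common upper bound $k$. We induct on the length of $(g\wedge g')^{-1}k$. We may assume $k\ne g,g'$. Choose $s,t$ with $g\le ks^{-1}$ and $g'\le kt^{-1}$. By (1) and the first case, $k'=ks^{-1}\wedge kt^{-1}$ lies in $U$. Also $k'\ge g\wedge g'$.

Induction with upper bound $ks^{-1}$ gives $g\wedge k'\in U$. Induction with upper bound $kt^{-1}$ then gives $g\wedge g'=(g\wedge k')\wedge g'\in U$. ∎

### 6.3. Gluing apartments

For $g\in U$, the chambers $g\tilde w$ with $w\in W_T$ form the *apartment* $\mathcal A_g\subset\Delta_R$. It is a copy of the Coxeter complex, which we identify with the sphere of rays in $V$. Put $h_g=h_{M(g)}$. By Lemmas 6.1(2) and 6.2(1), the vertex $v$ of $\mathcal A_g$ on the ray of $w\omega_s$ satisfies
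$$\xi(v)-y_s=h_g(w\omega_s).\tag{6.1}$$
Let $H_t\subset\mathcal A_g$ be the half-apartment $(\theta,\alpha_t)\ge0$. It is the union of the chambers $g\tilde w$ with $t\tilde w\le\delta_T$.

Fix $g_0\in U$, and list the elements $g\ge g_0$ so that the length of $g_0^{-1}g$ is nondecreasing. For $g\ne g_0$, let $D(g)$ be the nonempty set of $t\in T$ with $gt^{-1}\ge g_0$. The first assertion below goes back to [De].

**Lemma 6.3.** *For $g>g_0$, the intersection of $\mathcal A_g$ with the union of the earlier apartments is $\bigcup_{t\in D(g)}H_t$. If $K^<$ meets $\mathcal A_g$, then it meets $\bigcap_{t\in D(g)}H_t$. The same holds for $K^\le$.*

*Proof.* We have $H_t\subset\mathcal A_{gt^{-1}}$. Conversely, let $g'$ be earlier than $g$, and let $C$ be a simplex of $\mathcal A_g\cap\mathcal A_{g'}$. The coset $C$ contains elements $k\in[g,g\delta_T]$ and $k'\in[g',g'\delta_T]$. Since $g_0\le g\wedge g'<g$, there is $t\in D(g)$ with $g\wedge g'\le gt^{-1}$.

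The element $k''=(k\wedge k')\vee g$ lies between $k\wedge k'$ and $k$, hence in $C$. Also
$$g\le k''\le (g\wedge g')\delta_T\vee g\le gt^{-1}\delta_T.$$
So $k''$ is a chamber of $H_t$, and $C$ is a simplex of $H_t$.

For $t\in D(g)$ we have $M(g)=\Sigma_tM(gt^{-1})$. By Lemma 6.1(4), reflecting a vertex into $H_t$ does not increase its height. Finitely many such reflections carry any vertex into $\bigcap_{t\in D(g)}H_t$. ∎

**Proposition 6.4.** *Let $T$ be connected and spherical, and let the level be harmonic. If $K^<\ne\emptyset$, then $K^<$ is contractible and $K^\le$ is connected.*

*Proof.* Let $Y$ be $\mathcal A_g$ or an intersection of half-apartments $H_t$ in it. Use (6.1) and the linearity of $h_g$ on simplices. Shrinking the coordinates of the vertices outside $K^<$ deformation retracts $Y\cap\{h_g<0\}$ onto $Y\cap K^<$. The former set is the radial projection of a convex cone not containing $0$. So $Y\cap K^<$ is empty or contractible.

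Suppose $g>g_0$ and $K^<$ meets $\mathcal A_g$. By Lemma 6.3, all intersections of the complexes $K^<\cap H_t$, $t\in D(g)$, are contractible, and so is their union. Thus the contractible complex $K^<\cap\mathcal A_g$ is attached to the earlier ones along a contractible subcomplex. It follows that
$$K^<\cap\mathcal A_{g_0}\ \hookrightarrow\ K^<\cap\bigcup_{g\ge g_0}\mathcal A_g\tag{6.2}$$
is a homotopy equivalence. By Lemma 6.2, every finite subcomplex of $K^\le$ lies in $\bigcup_{g\ge g_0}\mathcal A_g$ for some $g_0\in U$. Hence $K^<$ is contractible.

We turn to $K^\le$. Suppose first that $T=\{t\}$. For $g\in U$, convexity gives $\xi(g)+\xi(gt)\ge2y_t$, and Lemma 6.1(4) gives $\xi(gt)\le\xi(gt^2)\le\cdots$. So the heights of two distinct vertices sum to at least $2y_t$, and $K^\le$ is a single point.

Now let $|T|\ge2$. By (6.2), it suffices to prove that $K^\le\cap\bigcup_{g\ge g_0}\mathcal A_g$ is connected whenever $K^<$ meets $\mathcal A_{g_0}$.

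As above, $K^\le\cap\mathcal A_g$ is a deformation retract of the set of rays in the closed convex cone $C_g=\{h_g\le0\}$. So it is empty or connected, unless $C_g$ is a line. The cone $C_{g_0}$ has interior points, so it is not a line.

Let $g>g_0$ and $t\in D(g)$. If $K^\le\cap\mathcal A_g$ is connected, it meets an earlier apartment by Lemma 6.3. If $C_g$ is a line in $\alpha_t^\perp$, then $K^\le\cap\mathcal A_g$ lies in an earlier apartment. It remains to exclude a line not contained in $\alpha_t^\perp$.

By Lemma 6.1(4), $t$ maps one ray of such a line into the line, so $C_g=\mathbb R\alpha_t$. Hence $(\alpha_t,\mu(N))=0$ for every admissible $N\subset M(g)$. Following a composition series, we see that $M(g)/N$ is supported over nodes $s$ with $(\alpha_s,\alpha_t)=0$. In particular $M(g)/N$ vanishes over $t$, so $(\omega_t,\mu(N))$ is independent of $N$.

Therefore $h_g(\omega_t)=-h_g(-\omega_t)$, and one of $\pm\omega_t$ lies in $C_g$. But $\omega_t\notin\mathbb R\alpha_t$, because $t$ has a neighbor in $T$. This is a contradiction. ∎

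## 7. Contractibility of Artin complexes

Call a level *good* if either $K^<=\emptyset$, or $K^<$ and all the complexes $K^<(\tau)$, for simplices $\tau$ of $K^=$, are contractible.

Call an inclusion of complexes *tame* if it is a homotopy equivalence onto a union of components. Tameness is preserved under composition and under increasing unions.

**Lemma 7.1.** *Suppose that all levels of cosets of $A_J$ with $J\subsetneq T$ are good. Then, for every level of a coset of $A_T$, the inclusion $K^<\subset K^\le$ is tame. If moreover $K^<$ is contractible and $K^\le$ is connected, the level is good.*

*Proof.* Let $v$ be a vertex of $K^=$ with $K^<(v)\ne\emptyset$. The restricted level of $v$ is good, so $K^<(\tau)$ is contractible for every simplex $\tau\ni v$ of $K^=$. In particular, $K^<(v')\neq\emptyset$ for every neighbor $v'$ of $v$ in $K^=$.

Thus each component of $K^=$ is of one of two kinds. Either it has no neighbor in $K^<$, and is a component of $K^\le$, or $K^<(\tau)$ is contractible for all its simplices $\tau$.

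Add the simplices of the components of the second kind to $K^<$ in order of dimension. Each step attaches $\tau*K^<(\tau)$ along $\partial\tau*K^<(\tau)$, and both are contractible. This proves tameness. If $K^\le$ is connected and $K^<\ne\emptyset$, there are no components of the first kind. ∎

**Proposition 7.2.** *Every level of every coset $R=gA_T$ is good. If $T$ is connected and not spherical, then $\Delta_T$ is contractible.*

*Proof.* We induct on $|T|$, the case $T=\emptyset$ being vacuous. Fix a level $(p,z)$, and let $c$ denote the matrix $(c_{st})_{s,t\in T}$. Recall that $T$ is spherical exactly when $2-c$ is positive definite.

*Case 1: $T$ is disconnected.* Write $T=T_1\sqcup T_2$, where the two parts are nonempty and commute. The level restricts to levels of $gA_{T_1}$ and $gA_{T_2}$. We have
$$K^<(\tau_1*\tau_2)=K_1^<(\tau_1)*K_2^<(\tau_2),$$
where the $\tau_i$ may be empty and $K_i^<(\emptyset)=K_i^<$. If $K^<\ne\emptyset$, then some $K_i^<$ is nonempty. By induction the corresponding factor is always contractible, and so is the join.

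*Case 2: $T$ is connected and spherical.* Let $(p,y)$ be the harmonic level. If $z=y$, apply Proposition 6.4 and Lemma 7.1.

Otherwise all coordinates of $y-z$ are positive, since $(2-c)(y-z)\ge0$ and the matrix $(2-c)^{-1}=\sum_{j\geq0} 2^{-j-1}c^j$ has positive entries. Move through the levels
$$(p,\ z+r(y-z)),\qquad 0\le r<1.$$
Vertices enter the sublevel complex at finitely many values of $r$. At each of them the change is tame, by Lemma 7.1. Hence the inclusions $K^<\subset K^\le\subset K^<(p,y)$ are tame, where $K^<(p,y)$ is the strict sublevel complex of the harmonic level.

If $K^<\neq\emptyset$, then $K^<(p,y)$ is contractible by Proposition 6.4. So $K^<$ and $K^\le$ are contractible, and Lemma 7.1 applies.

*Case 3: $T$ is connected and not spherical.* The Perron–Frobenius vector $\nu$ of $c$ has positive coordinates and satisfies $2\nu\le c\nu$. So the following pairs are levels, and we move through them in the order written:
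$$(p,z+r\nu)\ \ (r\ge0),\qquad (p-1,r\nu)\ \ (r>0),\qquad(p-2,r\nu)\ \ (r>0),\qquad\dots$$
Each $E_k$ has bounded cohomology. Therefore every vertex of $\Delta_R$ outside $K^<$ attains equality at exactly one of these levels. The strict sublevel complex at any stage is spanned by $K^<$ and the vertices that attained equality earlier. The stages at which vertices enter are well-ordered.

By Lemma 7.1 and transfinite induction, the inclusions $K^<\subset K^\le\subset\Delta_R$ are tame. Since $\Delta_R$ is connected,
$$K^<\ne\emptyset\quad\Longrightarrow\quad K^<\simeq K^\le\simeq\Delta_T.\tag{7.1}$$

This holds for every level of every coset of $A_T$. Apply it to $R=A_T$ and $p=0$, with $z_s=c_{s*}/2$ for one chosen $s\in T$ and $z_t=0$ for $t\ne s$. This is a level, because $E_1$ is the simple module at $*$ in degree $0$.

For this level, $K^<$ contains only vertices of type $s$, so it is discrete. It contains the vertex $A_{T\setminus\{s\}}$, whose height is $0$. By (7.1), the connected complex $\Delta_T$ is homotopy equivalent to a discrete set, so it is contractible. Now (7.1) and Lemma 7.1 show that every level is good. ∎

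**Theorem 7.3.** *Every Artin group $A_S$ satisfies the $K(\pi,1)$-conjecture.*

*Proof.* If $S$ is not spherical, it has a component $T$ that is not spherical. Then $\Delta_S$ has the contractible join factor $\Delta_T$, so it is contractible. The theorem follows from Theorem 2.1 by induction on $|S|$. ∎
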